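\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{A backward difference approach to monotone stochastic equations
with linear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
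We give a short proof of the theorem of Barbu and R\"ockner on the equation
$$dX+A(t)X\,dt=X\,dW,\qquad X(0)=x\in H,$$
where $A(t):V\to V'$ is monotone, demicontinuous and coercive of order
$p\in(1,\infty)$, and $V\subset H\subset V'$ is a Gelfand triple. The theorem
asserts that there is a unique solution and that $e^{-W}X$ is absolutely
continuous in $V'$, with a $p'$-th moment bound for its derivative. We replace
$dX$ by the increment $X(t)-X(t-h)$ and observe that the limit process satisfies
a difference equation of the same form. One elementary inequality for such
equations then yields the bound in $V$, the identification of the limit and
uniqueness. It\^o's formula for the square of the norm in a Gelfand triple is
not needed, nor is any Galerkin or Yosida approximation.

\medskip\noindent\textbf{Keywords.} Monotone operator, multiplicative noise,
backward difference, Steklov average.

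\smallskip\noindent\emph{Mathematics Subject Classification:} Primary 60H15;
Secondary 47H05.
\end{abstract}

\section{Introduction}

This note contains a new proof of the main theorem of Barbu and R\"ockner
\cite[Theorem 3.1]{BR}, restated below as Theorem \ref{main}. Their proof
rescales the equation by $e^{-W}$ and writes it as a sum of two operators on a
space of processes. It establishes the maximality of the linear one by a Yosida
approximation of a duality mapping and two passages to the limit, and concludes
with Rockafellar's sum theorem and a third limit. A second route is to rescale
the solution provided by the theory of Pardoux \cite{P} and Krylov and Rozovskii
\cite{KR} (see also \cite{LR}). In that theory, solutions are constructed by
Galerkin's method, by the implicit schemes of Gy\"ongy and Millet \cite{GM} or,
in the simplest treatment we know of, by the resolvent regularization of
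Marinelli, Scarpa and Stefanelli \cite{MSS}. All these proofs rely on It\^o's
formula for $|X|_H^2$ when the drift takes values only in $V'$. This is a
substantial theorem in itself; the short proof of Krylov \cite{K} requires $V$
to be a Hilbert space.

The present argument does without that formula and without any existence
theorem for evolution equations. We solve a backward difference equation of
step $h$, at every time $t$, by the Minty--Browder theorem in $V$. The weak
limit of its solutions satisfies \emph{exactly} a difference equation of step
$h$, whose drift is the Steklov average of the limiting drift. The two
equations can therefore be subtracted, and the difference is estimated by
$2\ip ab\le|a|^2+|b|^2$ and the It\^o isometry. The same average has values in
$H$, so that the rescaling follows from the ordinary product rule in $H$.

The ingredients have the following origins. Replacing the time derivative by a
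difference quotient, and using the monotonicity and consistency of the latter,
is a device of the deterministic theory, due to Bardos and Brezis \cite{BB} and
Lions \cite[Chapter 2, \S7]{L}. Our scheme is a gridless relative of the
implicit scheme in \cite{GM}. Steklov averages are a classical tool for
parabolic equations \cite{LSU}, and the limit is identified by Minty's
argument. The rescaling comes from \cite{BR0,BR}, and our justification of it
follows the plan of \cite[Lemma 8.1]{BR}, with an average in time in place of a
mollifier in space. The step that we have not found in the stochastic
literature is the direct comparison of the two difference equations
(Lemma \ref{comp}).

\section{Preliminaries}

We study the problem
\begin{equation}\label{eq}
dX(t)+A(t)X(t)\,dt=X(t)\,dW(t),\quad t\in(0,T),\qquad X(0)=x\in H,
\end{equation}
in the setting of \cite{BR}. Thus $\calo\subset\rr^d$ is bounded and open, and
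$H$ is a real separable Hilbert space of distributions on $\calo$ (that is,
$H\subset\mathcal D'(\calo)$ continuously) with an orthonormal basis
$\{e_j\}\subset C^2(\overline\calo)$. A function is called a multiplier in $H$,
or in $V$ below, if multiplication by it defines a bounded operator there. The
noise is
$$W(t,\xi)=\sum_{j\ge1}\mu_je_j(\xi)\beta_j(t),\qquad \mu_j\in\rr,$$
where the $\beta_j$ are independent Brownian motions on $(\Omega,\calf,\PP)$
and $(\calf_t)$ is their completed natural filtration. It is assumed that, for
some $\widetilde\gamma_j\ge1$,
$$|e_ju|_H\le\widetilde\gamma_j|e_j|_\infty|u|_H\quad(u\in H),\qquad
\nu:=\sum_j\mu_j^2\widetilde\gamma_j^2|e_j|_\infty^2<\infty .$$
With $B_ju=\mu_je_ju$ and $\mu=\frac12\sum_j\mu_j^2e_j^2$, we have
\begin{equation}\label{B}
\sum_j\|B_j\|_{L(H)}^2\le\nu,\qquad \sum_jB_j^2=2\mu,\qquad
\int_0^tg\,dW=\sum_j\int_0^tB_jg\,d\beta_j .
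\end{equation}
The remaining hypotheses are these.
\begin{itemize}
\item[(i)] \emph{$V$ is a reflexive Banach space, embedded continuously and
densely in $H$. We identify $H$ with its dual, so that $V\subset H\subset V'$,
and all three spaces are separable. Both the duality and the scalar product of
$H$ are written $\ip\cdot\cdot$.}
\item[(ii)] \emph{$A:[0,T]\times V\times\Omega\to V'$ is progressively
measurable, jointly in its three variables.}
\item[(iii)] \emph{For some $\delta\ge0$ and all $(t,\omega)$, the map
$\delta I+A(t,\omega):V\to V'$ is monotone and demicontinuous. There are
$p\in(1,\infty)$ and real constants $\alpha_i,\gamma_i$, with $\alpha_1>0$,
such that a.s., for all $t$ and all $u\in V$,}
\begin{align}
\ip{A(t)u}u&\ge\alpha_1|u|_V^p+\alpha_2|u|_H^2+\alpha_3,\label{coer0}\\
|A(t)u|_{V'}&\le\gamma_1|u|_V^{p-1}+\gamma_2+\gamma_3|u|_H.\label{growth}
\end{align}
\item[(iv)] \emph{Almost surely, the functions $e^{\pm W(t)}$ depend
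continuously on $t$ as elements of $H$, and they are multipliers in $V$ and
symmetric multipliers in $H$, of norm at most $Z(t)$ in both spaces. Here $Z$
is adapted and $Z^*=\sup_{t\le T}Z(t)$ has finite moments of all orders.}
\end{itemize}

By symmetry, $\ip{e^{\pm W(t)}f}v=\ip f{e^{\pm W(t)}v}$ extends $e^{\pm W(t)}$
to $f\in V'$, again with norm at most $Z^*$. Since $e_j$ is a multiplier,
$t\mapsto e^{\pm W(t)}e_j$ is continuous in $H$. By density, the same holds for
$t\mapsto e^{\pm W(t)}v$ for every $v\in H$. If $v\in V$, this path is also
bounded in $V$, hence weakly continuous in $V$.

\begin{definition}\label{sol}
Let $p'=p/(p-1)$. A \emph{solution} of \eqref{eq} is an adapted process $X$
with continuous paths in $H$ such that
$$X\in L^\infty(0,T;L^2(\Omega;H))\cap L^p((0,T)\times\Omega;V),\qquad
AX\in L^{p'}((0,T)\times\Omega;V'),$$
and a.s.\ $X(t)+\int_0^tAX\,ds=x+\int_0^tX\,dW$ for all $t\in[0,T]$.
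\end{definition}

We take two standard facts from monotone operator theory \cite{Ba,L}. Let
$G:V\to V'$ be monotone and demicontinuous. Then $Gw=0$ if and only if
$\ip{Gv}{w-v}\le0$ for all $v\in V$ (Minty), and such a $w$ exists if
$\ip{Gu}u/|u|_V\to\infty$ as $|u|_V\to\infty$ (Minty--Browder). From stochastic
calculus we use the It\^o isometry, the Burkholder--Davis--Gundy inequality,
the stochastic Fubini theorem, and It\^o's formula for processes whose drift
and martingale part both lie in a Hilbert space \cite[Chapter 4]{DZ}.

\paragraph{Notations.} We enlarge $\delta$ so that $\delta\ge1$ and
\begin{equation}\label{coer}
\ip{A(t)u}u\ge\alpha_1|u|_V^p-\delta(1+|u|_H^2),
\end{equation}
and we put $q=\max(2,p')$ and $\lambda=2(\nu+\delta+1)$. The norm of
$L^q(\Omega;H)$ is $\|\cdot\|_q$. By $\calv$, $\calh$ and $\calv'$ we denote
the spaces of progressively measurable processes in $L^p(V)$, $L^2(H)$ and
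$L^{p'}(V')$ for the measure $e^{-\lambda t}dt\otimes\PP$ on
$(0,T)\times\Omega$. The space $\calv$ is reflexive, with dual $\calv'$ under
the pairing $\iip fu=\E\int_0^Te^{-\lambda t}\ip{f}{u}\,dt$. By \eqref{growth},
\begin{equation}\label{Abound}
|Au|_{\calv'}\le C\Big(1+|u|_\calv^{p-1}
+\operatorname*{ess\,sup}_{t}\|u(t)\|_q\Big).
\end{equation}
For $h>0$ we write
$$t_h=\max(t-h,0),\qquad \tau_hu(t)=u(t-h),\qquad
S_hf(t)=\frac1h\int_{t_h}^tf(s)\,ds,$$
where $u$ is given a constant value in $H$, its \emph{initial value}, for
$t\le0$. Translations are continuous in Lebesgue--Bochner spaces, so as
$h\to0$ we have $\tau_hu\to u$ in $\calh$, and $S_hf\to f$ in $\calh$ or in
$\calv'$ for $f$ in the respective space. The same is true of the forward
shifts and averages, which are the adjoint operators in
$L^2((0,T)\times\Omega;H)$. Hence, for a fixed initial value,
\begin{equation}\label{weak}
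u_h\rightharpoonup u\ \text{ in }\calh\quad\Longrightarrow\quad
\tau_hu_h\rightharpoonup u\ \text{ and }\ S_hu_h\rightharpoonup u\
\text{ in }\calh .
\end{equation}

\section{The main result}

\begin{theorem}[Barbu--R\"ockner]\label{main}
Assume {\rm(i)--(iv)} and let $x\in H$. Then \eqref{eq} has exactly one
solution $X$. Almost surely, $e^{-W}X$ is absolutely continuous from $[0,T]$ to
$V'$, and
\begin{equation}\label{reg}
\E\int_0^T\Big|e^{W(t)}\frac d{dt}\big(e^{-W(t)}X(t)\big)\Big|_{V'}^{p'}dt
<\infty .
\end{equation}
\end{theorem}

We first solve the equation without asking for continuity in $H$.

\begin{definition}
A pair $(Y,\zeta)\in(\calv\cap\calh)\times\calv'$ is \emph{admissible} if
\begin{equation}\label{adm}
Y(t)=x-\int_0^t\zeta\,ds+\int_0^tY\,dW,\qquad dt\otimes\PP\text{-a.e.}
\end{equation}
We then represent $Y$ by the right-hand side, which is adapted and continuous
in $V'$, and set $Y(t)=x$ for $t\le0$.
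\end{definition}

Subtracting \eqref{adm} at the times $t$ and $t_h$ gives the identity on which
the proof rests:
\begin{equation}\label{exact}
Y(t)+h\,S_h\zeta(t)=Y(t-h)+\int_{t_h}^tY\,dW,\qquad 0<t\le T.
\end{equation}

\begin{proposition}\label{prop}
Assume {\rm(i)--(iii)}. There is exactly one $X\in\calv\cap\calh$ for which
$(X,AX)$ is admissible. It belongs to $L^\infty(0,T;L^q(\Omega;H))$.
\end{proposition}

The proposition is proved in Section 4, and the auxiliary lemmas in the
Appendix.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be as in Proposition \ref{prop} and put $y=e^{-W}X$. By
Lemma \ref{resc}, $y$ is a.s.\ absolutely continuous in $V'$ and
$$e^{W}\frac{dy}{dt}=-AX-\mu X .$$
The right-hand side belongs to $\calv'$, because $q\ge p'$ and $\mu$ is bounded
on $H$. This is \eqref{reg}. Since $Z^*<\infty$, almost every path satisfies
$y\in L^p(0,T;V)$ and $dy/dt\in L^{p'}(0,T;V')$. By Lemma \ref{cont}, $y$ is
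continuous in $H$, and therefore so is $X=e^Wy$. Thus $X$ is a solution. If $Y$
is another one, then $(Y,AY)$ is admissible. Hence $Y=X$ almost everywhere and,
by continuity, the two processes are indistinguishable.
\end{proof}

\begin{remark}
In \cite{BR} it is also assumed that $V$ and $V'$ are strictly convex and that
$\mu$ is a multiplier in $V$; neither is used here. When $p<2$, the terms
$\gamma_3|X|_H$ and $\mu X$ call for a moment of $|X|_H$ of order $p'>2$. This
is the only reason for introducing $q$.
\end{remark}

\section{A backward difference approach to equation \eqref{eq}}

For $0<h\le\min(T,1/(4\delta))$ we consider the equation
\begin{equation}\label{scheme}
X_h(t)+hA(t)X_h(t)=X_h(t-h)+\int_{t_h}^t\tau_hX_h\,dW,\qquad 0<t\le T,
\end{equation}
with $X_h(t)=x$ for $t\le0$. The following inequality applies to
\eqref{scheme}, to \eqref{exact}, and to their difference.

\begin{lemma}\label{basic}
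Let $u\in\calv\cap\calh$ have initial value $u_0\in H$, and let $f\in\calv'$,
$g\in\calh$. If
$$u(t)+hf(t)=u(t-h)+\int_{t_h}^tg\,dW,\qquad dt\otimes\PP\text{-a.e.},$$
then, with $\lambda_h=(1-e^{-\lambda h})/h$,
$$\lambda_h|u|_\calh^2+2\iip fu\le|u_0|_H^2+\nu|g|_\calh^2 .$$
\end{lemma}

\begin{proof}
Call the right-hand side of the equation $R(t)$. Pairing with $u(t)$ and using
$2\ip Ru\le|R|_H^2+|u|_H^2$, we get
\begin{equation}\label{point}
|u(t)|_H^2+2h\ip{f(t)}{u(t)}\le|R(t)|_H^2 .
\end{equation}
Since $u(t-h)$ is $\calf_{t_h}$-measurable, the It\^o isometry and \eqref{B}
give
$$\E|R(t)|_H^2\le\E|u(t-h)|_H^2+\nu\int_{t_h}^t\E|g(s)|_H^2\,ds .$$
Integration against $e^{-\lambda t}dt$ over $(0,T)$ now yields
$$|u|_\calh^2+2h\iip fu\le h|u_0|_H^2+e^{-\lambda h}|u|_\calh^2
+\nu h|g|_\calh^2 .$$
It remains to divide by $h$.
\end{proof}

\begin{lemma}\label{exist}
Equation \eqref{scheme} has a progressively measurable solution, with values in
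$V$ for $t>0$, and
$$\sup_{t\le T}\|X_h(t)\|_q+|X_h|_\calv+|AX_h|_{\calv'}\le C,$$
where $C$ does not depend on $h$.
\end{lemma}

\begin{proof}
Suppose that $X_h$ has been constructed for $t\le kh$ and that
$m_k=1+\sup_{t\le kh}\|X_h(t)\|_q^2$ is finite; all times are restricted to
$t\le T$. The right-hand side $R_h(t)$ of \eqref{scheme} is then a known
$H$-valued progressive process for $t\le(k+1)h$, and Lemma \ref{res} defines
$X_h$ up to that time. By \eqref{point} and \eqref{coer},
\begin{equation}\label{step}
(1-2\delta h)|X_h(t)|_H^2+2\alpha_1h|X_h(t)|_V^p\le|R_h(t)|_H^2+2\delta h .
\end{equation}
We drop the second term, take norms in $L^{q/2}(\Omega)$ and estimate
$\|R_h(t)\|_q$ by Lemma \ref{mom}. The result is
$$(1-2\delta h)\,m_{k+1}\le\big(1+(q-1)\nu h\big)\,m_k .$$
The construction thus reaches $T$, and
$m_k\le(1+|x|_H^2)\,e^{(4\delta+(q-1)\nu)kh}$, which is the first bound.

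By \eqref{step} we have $X_h\in\calv$, and so $AX_h\in\calv'$ by
\eqref{Abound}. Lemma \ref{basic} gives
$$2\iip{AX_h}{X_h}\le|x|_H^2+\nu|\tau_hX_h|_\calh^2\le C .$$
The other two bounds follow from \eqref{coer} and \eqref{Abound}.
\end{proof}

\begin{lemma}\label{comp}
For every admissible pair $(Y,\zeta)$,
$$\limsup_{h\to0}\Big[(\delta+1)|X_h-Y|_\calh^2
+\iip{AX_h-\zeta}{X_h-Y}\Big]\le0 .$$
\end{lemma}

\begin{proof}
Subtract \eqref{exact} from \eqref{scheme}. The difference $D_h=X_h-Y$
satisfies the equation of Lemma \ref{basic} with initial value $0$ and
$$f=AX_h-S_h\zeta,\qquad g=\tau_hD_h+(\tau_hY-Y).$$
As $|\tau_hD_h|_\calh\le|D_h|_\calh$, that lemma gives
$$(\lambda_h-2\nu)|D_h|_\calh^2+2\iip{AX_h-\zeta}{D_h}
\le2\nu|\tau_hY-Y|_\calh^2+2\iip{S_h\zeta-\zeta}{D_h}.$$
The family $D_h$ is bounded in $\calv$ and in $\calh$. Hence the right-hand
side tends to $0$, while $\lambda_h-2\nu\to2(\delta+1)$.
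\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Uniqueness.} If $(Y,AY)$ is admissible, then Lemma \ref{comp} and the
monotonicity of $\delta I+A$ show that $X_h\to Y$ in $\calh$. This determines
$Y$.

\emph{Existence.} By Lemma \ref{exist}, along a sequence $h\to0$,
$$X_h\rightharpoonup X\ \text{ in $\calv$ and in $\calh$},\qquad
AX_h\rightharpoonup\eta\ \text{ in }\calv' .$$
The condition ``$\|u(t)\|_q\le C$ for a.e.\ $t$'' defines a closed convex
subset of $\calh$, so $X\in L^\infty(0,T;L^q(\Omega;H))$.

Put $a_h(t)=X_h(t)-x-\int_0^t\tau_hX_h\,dW$ for $t>0$, and $a_h(t)=0$ for
$t\le0$. Then \eqref{scheme} reads $a_h-\tau_ha_h=-hAX_h$, and integration over
$(0,t)$ gives
$$S_ha_h(t)=-\int_0^tAX_h\,ds .$$
The stochastic integral and the time integral are bounded linear operators on
$\calh$ and $\calv'$, respectively. By \eqref{weak}, applied to $X_h$ and then
to $a_h$, the left-hand side converges weakly to $X-x-\int_0^\cdot X\,dW$. The
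right-hand side converges weakly to $-\int_0^\cdot\eta\,ds$. Hence $(X,\eta)$
is admissible.

It remains to show that $\eta=AX$. Let $D_h=X_h-X$, which tends weakly to $0$
in $\calv$ and in $\calh$. Lemma \ref{comp} implies
\begin{equation}\label{ls}
\limsup\big[\iip{AX_h}{D_h}+\delta|D_h|_\calh^2\big]\le0 .
\end{equation}
Let $v$ be a bounded progressive $V$-valued process and $\varepsilon>0$. Then
$A(X-\varepsilon v)\in\calv'$ by \eqref{Abound}, and monotonicity gives
$$0\le\iip{AX_h-A(X-\varepsilon v)}{D_h+\varepsilon v}
+\delta|D_h+\varepsilon v|_\calh^2 .$$
We take the upper limit, use \eqref{ls} and divide by $\varepsilon$, obtaining
$$0\le\iip{\eta-A(X-\varepsilon v)}v+\delta\varepsilon|v|_\calh^2 .$$
Let $\varepsilon\to0$. By demicontinuity, \eqref{growth} and dominated
convergence, $\iip{\eta-AX}v\ge0$. Since $v$ is arbitrary and may be replaced
by $-v$, we conclude that $\eta=AX$.
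\end{proof}

\section{Appendix}

\begin{lemma}\label{resc}
Assume {\rm(i)} and {\rm(iv)}, and let $(X,\eta)$ be admissible. Then a.s.
$$e^{-W(t)}X(t)=x-\int_0^te^{-W}(\eta+\mu X)\,ds\quad\text{in }V',\qquad
t\in[0,T].$$
\end{lemma}

\begin{proof}
For $v\in H$, the process $N=e^{-W}v$ satisfies, in $H$,
\begin{equation}\label{N}
N(t)=v+\int_0^t\mu N\,ds-\sum_j\int_0^tB_jN\,d\beta_j .
\end{equation}
Indeed, apply the scalar It\^o formula to $e^{-W(t,\xi)}$, multiply by
$e_k(\xi)\varphi(\xi)$ with $\varphi\in C_0^\infty(\calo)$, and integrate over
$\calo$. The stochastic Fubini theorem applies because
$\E e^{-2W(t,\xi)}\le e^{2\nu T}$. This proves \eqref{N} for $v=e_k$, and the
general case follows by linearity and density, since $|N|_H\le Z^*|v|_H$.

Now compare, by means of \eqref{N}, the coefficients of $d\beta_j$ on the two
sides of $\ip{e^{-W}u}v=\ip u{e^{-W}v}$. They are continuous in $t$, and at
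$t=0$ they give $\ip{B_ju}v=\ip u{B_jv}$. So each $B_j$ is symmetric, and so is
$\mu$.

Let $M=\int_0^\cdot X\,dW$ and
$$Y_h(t)=x-\int_0^tS_h\eta\,ds+M(t).$$
By \eqref{exact}, $S_h\eta$ belongs to $\calh$, so that $Y_h$ is an It\^o
process in $H$. For $v\in V$, the product rule in $H$ and \eqref{B} give
\begin{equation}\label{prod}
\begin{split}
\ip{Y_h(t)}{N(t)}=\ip xv&+\int_0^t\ip{-S_h\eta+\mu Y_h-2\mu X}{N}\,ds\\
&+\sum_j\int_0^t\ip{B_j(X-Y_h)}{N}\,d\beta_j .
\end{split}
\end{equation}
Let $h\to0$. Since $S_h\eta\to\eta$ in $\calv'$, we have $Y_h(t)\to X(t)$ in
$L^{p'}(\Omega;V')$ for each $t$. Moreover, $S_h$ commutes with time
integration, and $a=\int_0^\cdot\eta\,ds=x+M-X$ belongs to $\calh$. Therefore
$Y_h-X=a-S_ha\to0$ in $\calh$. As $N$ is bounded by $Z^*|v|_V$ in $V$ and by
$Z^*|v|_H$ in $H$, every term of \eqref{prod} converges in probability. The
last one tends to $0$, its quadratic variation being at most
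$\nu(Z^*|v|_H)^2\int_0^T|X-Y_h|_H^2\,ds$. Thus, for each $t$, a.s.,
$$\ip{X(t)}{e^{-W(t)}v}=\ip xv-\int_0^t\ip{\eta+\mu X}{e^{-W}v}\,ds .$$
Both sides are continuous in $t$, because $X$ is continuous in $V'$ and $N$ is
weakly continuous in $V$. Since $V$ is separable, the lemma follows.
\end{proof}

The last three lemmas are standard, and we prove them for completeness. The
first is an inequality of Zakai's type \cite{Z}. For the third, see
\cite[Proposition III.1.2]{S}.

\begin{lemma}\label{mom}
Let $\theta\in L^q(\Omega;H)$ be $\calf_s$-measurable, and let $g$ be
progressive with $\sup_r\|g(r)\|_q<\infty$. Then
$$\Big\|\theta+\int_s^tg\,dW\Big\|_q^2\le\|\theta\|_q^2
+(q-1)\nu\int_s^t\|g(r)\|_q^2\,dr .$$
\end{lemma}

\begin{proof}
For $q=2$ this follows from the It\^o isometry. For $q>2$, let
$U(r)=\theta+\int_s^rg\,dW$ and $\phi(r)=\E|U(r)|_H^q$. By the
Burkholder--Davis--Gundy inequality, $\sup_r|U(r)|_H\in L^q(\Omega)$, and the
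stochastic integral in It\^o's formula for $|U|_H^q$ is a martingale. Hence
$\phi$ is absolutely continuous and, by H\"older's inequality,
$$\phi'\le\tfrac12q(q-1)\nu\,\E\big(|U|_H^{q-2}|g|_H^2\big)
\le\tfrac12q(q-1)\nu\,\phi^{1-2/q}\|g\|_q^2 .$$
Integrate the derivative of $(\phi+\varepsilon)^{2/q}$ and let
$\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{res}
Let $\delta h<1$ and let $R$ be a progressive $H$-valued process. There is a
progressive $V$-valued process $u$ such that a.s.\ $u(t)+hA(t)u(t)=R(t)$ for
all $t$.
\end{lemma}

\begin{proof}
Discard the null set in (iii) and write $s=(t,\omega)$. The operator
$G_sv=v+hA(s)v-R(s)$ is strictly monotone, demicontinuous and coercive, so it
has a unique zero $u(s)$. Choose $\{v_n\}$ dense in $V$ and set
$$\Phi(s,w)=\sup_n\frac{\ip{G_sv_n}{w-v_n}}{1+|G_sv_n|_{V'}} .$$
By demicontinuity and Minty's criterion, $\Phi(s,w)\le0$ exactly when $w=u(s)$.
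The function $\Phi$ is progressive in $s$, and it is convex and $1$-Lipschitz
in $w$. It therefore attains its minimum in $w$ on each closed ball $K$ of the
reflexive space $V$. If $\{w_m\}$ is dense in $K$, it follows that
$\{u\in K\}=\{\inf_m\Phi(\cdot,w_m)\le0\}$, which is a progressive set. Closed
balls generate the Borel sets of $V$.
\end{proof}

\begin{lemma}\label{cont}
If $y\in L^p(0,T;V)$ is absolutely continuous in $V'$, with derivative
$y'\in L^{p'}(0,T;V')$, then $y\in C([0,T];H)$.
\end{lemma}

\begin{proof}
For $w\in C^1([0,T];V)$, the identities $|w|_H^2=\ip ww$ and
$(|w|_H^2)'=2\ip{w'}w$ imply
$$\sup_t|w(t)|_H^2\le\int_0^T\big(T^{-1}|w|_{V'}+2|w'|_{V'}\big)|w|_V\,dt .$$
Reflect $y$ evenly at $0$ and $T$ and mollify in time. The resulting functions
converge to $y$ in $L^p(0,T;V)$ and in $C([0,T];V')$, and their derivatives
converge in $L^{p'}(0,T;V')$. By the above inequality, they are Cauchy in
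$C([0,T];H)$.
\end{proof}

\end{document}
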